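\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{example}{\begin{ex}\rm}{\hfill$\triangle$\end{ex}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\hgrass}{{\mathfrak{Gr}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\theenumi}{\roman{enumi}}

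\begin{document}
\title[Numerically flat Higgs bundles and the cotangent bundle]{Numerically flat Higgs bundles and the positivity of the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a smooth projective variety $X$ the Segre classes $\sigma_k(X)$ of the largest nef subsheaf of its cotangent bundle, and prove that they bound the Chern classes of every Higgs-numerically flat Higgs bundle on $X$. In particular, the Chern classes vanish in each degree where $\sigma_k(X)$ does, and the curve semistability conjecture, which is false in general, holds in all ranks on every surface whose cotangent bundle is not big. On any product of curves of genus at least two the bound is attained, up to a constant, in all degrees $k\ge2$. For product-quotient surfaces we show that the conjecture holds if and only if $\sigma_2(X)=0$.
\end{abstract}
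\maketitle

\section{Introduction.}

A vector bundle on a projective variety is \emph{numerically flat} when it is nef together with its dual. Demailly, Peternell and Schneider showed that such a bundle has no nonzero rational Chern classes \cite{DPS94}. A version of this notion for Higgs bundles, in which only the quotients compatible with the Higgs field are tested, was introduced by Bruzzo and Gra\~na Otero in \cite{BG07}, building on \cite{BH06}. The main theorem of \cite{BG07} asserts that these \emph{Higgs-numerically flat} (H-nflat) Higgs bundles have vanishing Chern classes as well.

The proof relied on a base change property which does not hold (see \cite[Rem.~1.2]{Hu26}), and the statement became a conjecture \cite{BG11,BBG19}. In its usual form, the \emph{curve semistability conjecture} says that a Higgs bundle whose pullback to every curve is semistable has vanishing discriminant. It was proved in rank two \cite{BGH22}, for nilpotent Higgs fields in rank three \cite{BG26}, and in any rank on rationally connected varieties, varieties with nef tangent bundle \cite{BL13} and simply connected Calabi--Yau varieties \cite{BLL19,BC19}. Elliptic surfaces were studied in \cite{BP20,Ca24}. Recently Huang found a counterexample of rank four on the symmetric square of a plane quintic \cite{Hu26}. One would therefore like to know which property of the variety decides whether the theorem is true, and what replaces it when it is not.

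In this paper we prove a form of the theorem which is valid on every smooth projective variety $X$, in every rank. The cotangent bundle $\Omega_X$ has a largest nef coherent subsheaf, whose Segre classes we denote by $\sigma_k(X)$. If $\fE=(E,\phi)$ is H-nflat of rank $r$, $H$ is ample and $n=\dim X$, then
$$
\bigl|c_k(E)\cdot H^{n-k}\bigr|\le (2r^4)^k\,\sigma_k(X)\cdot H^{n-k},
$$
and $c_k(E)=0$ whenever $\sigma_k(X)=0$ (Theorem \ref{main}). Thus the Chern numbers of $E$ are bounded in terms of the volume of $\Omega_X$, and they vanish unless $\Omega_X$ is big. The vanishing of all Chern classes, and the conjecture, follow for every surface whose cotangent bundle is not big, which includes every surface that is not of general type. They also follow for varieties of numerical dimension $0$ or $1$, and for smooth hypersurfaces of abelian varieties (Theorem \ref{flat}).

We also study how far this criterion is necessary. On an arbitrary product of curves of genus at least two we construct H-nflat Higgs bundles for which $\ch_k(E)$ is a nonzero multiple of $\sigma_k(X)$ for all $k\ge2$ (Theorem \ref{products}). For surfaces birational to a diagonal quotient of a product of curves, the conjecture turns out to hold exactly when $\sigma_2(X)=0$ (Theorem \ref{iso}). Some of these surfaces satisfy the conjecture although $\Omega_X$ is big, so it is the nef part of $\Omega_X$ that matters. We have not been able to decide whether $\sigma_2(X)\neq0$ produces a counterexample on every surface, and we do not claim that the constant $(2r^4)^k$ is optimal.

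The main tool is a filtration built from the Jordan form of $\phi(v)$ for a general tangent vector $v$. The idea of extracting positivity of $\Omega_X$ from the negativity of kernels of Higgs fields comes from Hodge theory, see \cite{Zu00,BKT13,Br22}. Flags of kernels were applied to the conjecture, in rank three, in \cite{BG26}.

\section{Numerically flat Higgs bundles and nef sheaves of differentials}

Varieties are complex and projective, curves are smooth, and characteristic classes are taken in rational cohomology. Throughout, $X$ is smooth of dimension $n\ge2$ and $H$ is an ample divisor on $X$. For a vector bundle $V$ of rank $v$, let $p\colon\PP V\to X$ be the bundle of its rank one quotients and $\xi=c_1(\cO_{\PP V}(1))$. We say that $V$ is big if $\xi$ is, and write $\vol(V)$ for the volume of $\xi$. The Segre classes are $s_k(V)=p_\ast\xi^{v-1+k}$, so that $s_1=c_1$ and $s_2=c_1^2-c_2$.

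A Higgs bundle $\fE=(E,\phi)$ consists of a vector bundle $E$ and a morphism $\phi\colon E\to E\otimes\Omega_X$ such that, for every $x\in X$, the endomorphisms $\phi(v)$, $v\in T_xX$, commute. For a morphism $f\colon Y\to X$, the Higgs bundle $f^\ast\fE$ is defined by composing the pullback of $\phi$ with $f^\ast\Omega_X\to\Omega_Y$. If $Y$ is a variety, we call a subbundle $F\subset f^\ast E$ \emph{$\phi$-invariant} when each fibre $F_y$ is preserved by $\phi(v)$ for \emph{all} $v\in T_{f(y)}X$. This is in general stronger than being a Higgs subbundle of $f^\ast\fE$. The $\phi$-invariant subbundles of corank $s$ correspond to the lifts of $f$ to the Higgs Grassmannian $\hgrass_s(\fE)$, a closed subscheme of the Grassmann bundle of $E$ which carries a universal quotient Higgs bundle $Q_{s,\fE}$.

\begin{defin}[\cite{BG07}]
A Higgs bundle $\fE$ of rank $r$ is H-nef if $\det E$ is nef and, recursively, $Q_{s,\fE}$ is H-nef for $0<s<r$. It is H-nflat if $\fE$ and its dual are H-nef.
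\end{defin}

We call $\fE$ \emph{curve semistable} if $f^\ast\fE$ is semistable for every morphism $f$ from a curve to $X$. As in \cite{BL13}, $X$ is a \emph{Higgs variety} if the conjecture holds on it, i.e., if $\Delta(E)=\frac1{2r}c_2(\End E)$ vanishes for all curve semistable Higgs bundles on $X$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A curve semistable Higgs bundle with $c_1(E)=0$ is H-nflat.
\item If $\fE$ is H-nflat, then $c_1(E)=0$, and the class $\theta(F)=-c_1(F)$ is nef for every $f\colon Y\to X$ and every $\phi$-invariant subbundle $F\subset f^\ast E$. Moreover $\fE$ is $H$-semistable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We need the determinants of all iterated universal quotients to be nef. The pullback of such a quotient to a curve is a Higgs quotient of some $f^\ast\fE$, so it has nonnegative degree. The same applies to the dual of $\fE$.

(ii) Both $\det E$ and its inverse are nef, so $c_1(E)=0$. Hence $\theta(F)$ is the pullback of the nef class $c_1(Q_{s,\fE})$. A saturated Higgs subsheaf of $\fE$ restricts to a $\phi$-invariant subbundle on a general complete intersection curve, so its degree is nonpositive.
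\end{proof}

Our vanishing results use only the properties in (ii), while our examples are curve semistable. So the results do not depend on identifying the two conditions, which is the base change issue mentioned in the Introduction.

A coherent sheaf $\cS$ on $X$ is \emph{nef} if, for every morphism $f$ from a curve to $X$, all line bundle quotients of $f^\ast\cS$ have nonnegative degree. Pullbacks, quotients and direct sums of nef sheaves are nef. Hence the sum of two nef subsheaves of $\Omega_X$ is nef, and there is a largest nef coherent subsheaf $\Omega_X^+\subset\Omega_X$. It need not be saturated.

\begin{defin}\label{sigma}
Let $q$ be the rank of $\Omega_X^+$, and let $\mu\colon X'\to X$ be a birational morphism from a smooth variety such that $Q=\mu^\ast\Omega_X^+/\mathrm{torsion}$ is locally free. We set
$$\sigma_k(X)=\mu_\ast s_k(Q)\in H^{2k}(X,\Q).$$
If $q=0$ we understand $\sigma_0(X)=1$ and $\sigma_k(X)=0$ for $k>0$.
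\end{defin}

A further blowup replaces $Q$ by its pullback, so these classes do not depend on $\mu$. The bundle $Q$ is nef, and it is a subsheaf of $\mu^\ast\Omega_X\subset\Omega_{X'}$. We keep the notation $q,\mu,X',Q$ in the sequel.

\begin{example}\label{abelian}
If $\Omega_X$ is nef then $\sigma_k(X)=s_k(\Omega_X)$. For a smooth subvariety of an abelian variety this is the $k$-th Chern class of the normal bundle, so it vanishes when $k$ exceeds the codimension. For the symmetric square of a nonhyperelliptic curve of genus $g$ one finds $\sigma_2=c_1^2-c_2=2(g-1)(g-3)$. This equals $30$ for the surface of \cite{Hu26}, and $0$ for the symmetric square of a plane quartic.
\end{example}

\begin{prop}\label{values}
If $\fE$ is H-nflat, then $\phi$ is a section of $\End E\otimes\Omega_X^+$.
\end{prop}
\begin{proof}
Let $\cS\subset\Omega_X$ be the subsheaf generated by the matrix entries of $\phi$. Then $\phi$ is a section of $\End E\otimes\cS$, and $[\phi,\phi(v)]=0$ in this sheaf for every local vector field $v$. We show that $\cS$ is nef.

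Let $f\colon C\to X$ be a morphism from a curve and $L$ a line bundle quotient of $f^\ast\cS$. The induced morphism $u\colon f^\ast E\to f^\ast E\otimes L$ is nonzero, as its entries generate $L$, and it commutes with all $\phi(v)$. Let $K$ be its kernel, $I\otimes L$ the saturation of its image, and $\rho$ its rank. Both $K$ and $I$ are $\phi$-invariant, so Lemma \ref{basic} gives
$$0\le\deg(f^\ast E/K)\le\deg I+\rho\deg L\le\rho\deg L.\qedhere$$
\end{proof}

By a \emph{Chern monomial of degree $k$} we mean a product $\bc=c_{i_1}\cdots c_{i_l}$ with $i_1+\dots+i_l=k$. If $W$ is a nef bundle on a smooth variety $Y$, and $\gamma$ is a product of $\dim Y-k$ nef divisor classes, then
\begin{equation}\label{dps}
0\le \bc(W)\cdot\gamma\le c_1(W)^k\cdot\gamma .
\end{equation}
For $k=\dim Y$ this is contained in \cite[Cor.~2.6]{DPS94}. The general case follows by restricting to complete intersections of very ample divisors and passing to the limit.

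\begin{lemma}\label{twist}
Let $V$ be a bundle of rank $r$ on $Y$ with $c_1(V)=0$, and $P$ a divisor such that $W=V(P)$ is nef. Then $|\bc(V)\cdot\gamma|\le(2r)^kP^k\cdot\gamma$ for $\bc$ and $\gamma$ as above.
\end{lemma}
\begin{proof}
The class $c_1(W)=rP$ is nef, and $c_i(V)=\sum_{l=0}^i\binom{r-l}{i-l}c_l(W)(-P)^{i-l}$ for $i\le r$. Expand $\bc(V)$ accordingly, apply \eqref{dps} to each term, and use $\sum_{l=0}^i\binom{r-l}{i-l}r^l\le(i+1)r^i\le(2r)^i$.
\end{proof}

Next we relate the classes $\sigma_k(X)$ to more familiar invariants. We denote by $\kappa_\sigma$ Nakayama's numerical dimension \cite[Ch.~V]{Na04}.

\begin{prop}\label{properties}
Assume that $\sigma_k(X)\ne0$ for some $k\ge1$.
\begin{enumerate}
\item One has $\sigma_k(X)\cdot H^{n-k}>0$ and $c_1(Q)^k\cdot\mu^\ast H^{n-k}>0$.
\item If $H$ is very ample, $\Omega_X|_Z$ is big for the intersection $Z$ of $n-k$ general members of $|H|$.
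\item If $K_X$ is pseudo-effective, then $\kappa_\sigma(K_X)\ge k$.
\item If $k=n$, then $q=n$, $X$ is of general type, and $\sigma_n(X)\le\vol(\Omega_X)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\alpha\in H^{2k}(X,\Q)$ be the direct image of a product of nef divisor classes on a variety over $X$. Then $\alpha$ is a limit of classes of effective $\Q$-cycles. The integral of a fixed smooth form over an effective cycle is bounded by a constant times the degree of the cycle. Therefore
\begin{equation}\label{mass}
\alpha\cdot H^{n-k}\ge0,\quad\text{with equality only if }\alpha=0.
\end{equation}
This applies to $\sigma_k(X)$. The second claim follows from \eqref{dps}, since $s_k$ is a linear combination of Chern monomials.

(ii) The variety $Z'=\mu^{-1}(Z)$ is smooth and birational to $Z$. The bundle $Q|_{Z'}$ is nef with $s_k>0$, hence big. By Kodaira's lemma $S^mQ\otimes\mu^\ast\cO(-H)$ has a nonzero section on $Z'$ for some $m>0$. This gives a nonzero section of $S^m\Omega_X(-H)$ on $Z$, so $\Omega_X|_Z$ is big.

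(iii) By a theorem of Campana and P\u aun \cite{CP19}, when $K_{X'}$ is pseudo-effective every torsion-free quotient of $\Omega_{X'}$ has pseudo-effective determinant. So $K_{X'}-c_1(Q)$ is pseudo-effective, and $\kappa_\sigma(K_X)=\kappa_\sigma(K_{X'})\ge\kappa_\sigma(\det Q)\ge k$ by (i).

(iv) By (i), $\det Q$ is a big line bundle contained in $\Omega^q_{X'}$. A line bundle contained in $\Omega^q_{X'}$ has Iitaka dimension at most $q$, by Bogomolov's theorem \cite{Bo79}. Hence $q=n$ and $K_{X'}$ is big. Finally $\sigma_n(X)=\vol(Q)$ because $Q$ is nef, and $H^0(X',S^mQ)\subset H^0(X,S^m\Omega_X)$.
\end{proof}

We shall need a fact from linear algebra, similar in spirit to the constancy of the weight filtration on a nilpotent cone \cite{CK82}. Let $N$ be an endomorphism of a finite-dimensional vector space $U$, with minimal polynomial $\prod_i(T-\lambda_i)^{m_i}$, the $\lambda_i$ being distinct. For $0\le a,b\le m_i$ put
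$$K_{i,a}=\ker\Bigl((N-\lambda_i)^a\prod_{h<i}(N-\lambda_h)^{m_h}\Bigr),\qquad I_{i,b}=\im(N-\lambda_i)^b,$$
and, for $a\ge1$,
\begin{equation}\label{filtr}
F_{i,a,b}=K_{i,a-1}+(K_{i,a}\cap I_{i,b}).
\end{equation}
We have $F_{i,a,m_i}=K_{i,a-1}$, $F_{i,a,0}=K_{i,a}$ and $K_{i,m_i}=K_{i+1,0}$. So the subspaces \eqref{filtr} form a chain from $0$ to $U$, with successive quotients $F_{i,a,b}/F_{i,a,b+1}$.

\begin{lemma}\label{linear}
Let $U$ be a complex vector space and $\fa\subset\End U$ a linear space of commuting endomorphisms. For $N$ in a dense Zariski open subset of $\fa$, every $A\in\fa$ preserves the subspaces \eqref{filtr} and acts by a scalar on each successive quotient.
\end{lemma}
\begin{proof}
The subspaces are preserved because $A$ commutes with $N$. Decompose $U$ into the common generalized eigenspaces $U_\chi$, $\chi\in\fa^\ast$. For general $N$ the numbers $\chi(N)$ are distinct, so these are the generalized eigenspaces of $N$. Working on one of them and subtracting $\chi$, we may assume that $\fa$ consists of nilpotent endomorphisms.

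The elements of $\fa$ all of whose powers have maximal rank form a dense open subset, which lies in a single conjugacy class. For $N$ in this subset, $\fa$ is thus contained in the tangent space to the class, so that $A=[N,B]$ for some $B\in\End U$. As $A$ commutes with $N$, we get $[N^l,B]=lN^{l-1}A$ for all $l\ge1$.

Now let $x=N^by\in\ker N^a$ and $l=a+b$. Since $N^ly=0$, we have $N^lBy=lN^{l-1}Ay$, that is,
$$Ax-\tfrac1lN^{b+1}By\in\ker N^{a-1}.$$
As $Ax\in\ker N^a$, it follows that $Ax\in\ker N^{a-1}+(\ker N^a\cap\im N^{b+1})$. So $A$ acts by zero on the successive quotients.
\end{proof}

Finally we recall the results of Simpson that we use \cite[Thms.~1 and 2]{S92}.

\begin{thm}\label{simpson}
An $H$-semistable Higgs bundle with $c_1(E)=0$ and $c_2(E)\cdot H^{n-2}=0$ is an iterated extension of stable Higgs bundles with vanishing Chern classes. The latter carry harmonic metrics, so their pullbacks to curves are polystable of degree zero.
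\end{thm}

\section{Chern classes of numerically flat Higgs bundles}

We can now prove our main result. The inequality quoted in the Introduction is the case $j=0$.

\begin{thm}\label{main}
Let $\fE=(E,\phi)$ be an H-nflat Higgs bundle of rank $r$ on $X$, and let $\bc$ be a Chern monomial of degree $k\ge1$. Then, for $0\le j\le n-k$,
\begin{equation}\label{ineq}
\bigl|\bc(E)\cdot\sigma_j(X)\cdot H^{n-k-j}\bigr|\le(2r^4)^k\,\sigma_{k+j}(X)\cdot H^{n-k-j}.
\end{equation}
If $\sigma_k(X)=0$, then $\bc(E)=0$ in $H^{2k}(X,\Q)$.
\end{thm}

\begin{proof}
If $q=0$, then $\phi=0$ by Proposition \ref{values}. So $E$ is numerically flat, and its Chern classes vanish by \cite{DPS94}. We assume $q\ge1$.

\smallskip
\emph{Step 1: a filtration.} Let $Y\to\PP Q$ be a generically finite surjective morphism of degree $\nu$, with $Y$ smooth. Let $\pi\colon Y\to X$ be the projection, $L$ the pullback of $\cO_{\PP Q}(1)$, and $\xi=c_1(L)$. The class $\xi$ is nef, and
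\begin{equation}\label{push}
\pi_\ast\xi^{q-1+i}=\nu\,\sigma_i(X).
\end{equation}
By Proposition \ref{values}, $\phi$ induces a morphism $N\colon\pi^\ast E\to\pi^\ast E\otimes L$. At a general point $y\in Y$, with $x=\pi(y)$, the endomorphism $N_y$ is, up to a scalar, a general element of the commuting space $\fa_x=\{\phi(v):v\in T_xX\}$.

Choose $Y$ so that the characteristic polynomial of $N$ splits over $\C(Y)$. Its roots $\lambda_i$ are rational sections of $L$ that satisfy a monic equation with regular coefficients, so they are regular. In the generic fibre of $\pi^\ast E$ form the subspaces $K_{i,a}$, $I_{i,b}$ and $F_{i,a,b}$ associated with $N$, and also $K_{i,a}\cap I_{i,b}$ and $K_{i,a}+I_{i,b}$. Each defines a rational section of a Grassmann bundle. After blowing up $Y$ we may assume that all of them extend to subbundles of $\pi^\ast E$, which we denote by the same symbols. They are $\phi$-invariant at a general point, hence everywhere.

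Let $0=F_0\subset F_1\subset\dots\subset F_t=\pi^\ast E$, with $t\le r$, be the distinct subbundles among the $F_{i,a,b}$. By Lemma \ref{linear}, $\fa_{\pi(y)}$ acts by scalars on $(F_l/F_{l-1})_y$ for general $y$. This is a closed condition, so it holds for \emph{every} $y\in Y$.

\smallskip
\emph{Step 2: a nef twist.} Set $P=\sum_{0<l<t}\theta(F_l)$. By Lemma \ref{basic} every summand is nef, and $\theta(F_t)=0$. We claim that $W=\pi^\ast E(P)$ is nef.

Let $g\colon C\to Y$ be a morphism from a curve, and $M$ a line bundle quotient of $g^\ast(F_l/F_{l-1})$. The kernel of $g^\ast F_l\to M$ lies between $g^\ast F_{l-1}$ and $g^\ast F_l$, so it is $\phi$-invariant by Step 1. Its degree is thus nonpositive, which gives
$$\deg M\ge-\deg g^\ast\theta(F_l)\ge-\deg g^\ast P.$$
Hence the bundles $(F_l/F_{l-1})(P)$ are nef, and so is their iterated extension $W$.

\smallskip
\emph{Step 3: the size of the twist.} Write $\alpha\preceq\beta$ if $\beta-\alpha$ is pseudo-effective. Let $p$ be a monic divisor, of degree $e$, of the minimal polynomial of $N$. The morphism $p(N)\colon\pi^\ast E\to\pi^\ast E\otimes L^e$ has generic rank $\rho\le r-e$. Suppose that its generic kernel and image extend to subbundles $K$ and $I\otimes L^e$. There are finitely many $p$, so we may assume that this was also arranged in Step 1. Then $\pi^\ast E/K\to I\otimes L^e$ is generically an isomorphism, and its determinant shows that
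$$\theta(K)+\theta(I)\preceq e\rho\,\xi\preceq\tfrac{r^2}4\,\xi .$$
Both classes on the left are nef. Therefore $\theta(K_{i,a})\preceq\frac{r^2}4\xi$ and $\theta(I_{i,b})\preceq\frac{r^2}4\xi$.

Next let $F,G$ be $\phi$-invariant subbundles whose generic intersection and sum extend to subbundles $F\cap G$ and $F+G$. The morphism $F/(F\cap G)\to(F+G)/G$ is generically an isomorphism, so
$$\theta(F\cap G)+\theta(F+G)\preceq\theta(F)+\theta(G),$$
and again both classes on the left are nef. Applying this twice to \eqref{filtr}, we obtain
$$\theta(F_{i,a,b})\preceq\theta(K_{i,a-1})+\theta(K_{i,a})+\theta(I_{i,b})\preceq r^2\xi .$$
It follows that $P\preceq r^3\xi$.

\smallskip
\emph{Step 4: conclusion.} Let $\gamma=\xi^{q-1+j}\cdot\pi^\ast H^{n-k-j}$, a product of $\dim Y-k$ nef classes. A pseudo-effective class has nonnegative intersection with a product of nef classes. So we may replace the factors $P$ by $r^3\xi$ one at a time, and get $P^k\cdot\gamma\le r^{3k}\xi^k\cdot\gamma$. By Lemma \ref{twist},
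$$|\bc(\pi^\ast E)\cdot\gamma|\le(2r)^kP^k\cdot\gamma\le(2r^4)^k\,\xi^k\cdot\gamma .$$
In view of \eqref{push} this is \eqref{ineq}.

Assume now that $\sigma_k(X)=0$, and take $j=0$, so that $P^k\cdot\gamma=0$. The class $\bc(\pi^\ast E)$ is a linear combination of monomials $\beta$ of degree $k$ in $P$ and the Segre classes of $W$. By \eqref{dps} each of them satisfies $\beta\cdot\gamma=0$. On the other hand $\pi_\ast(\beta\cdot\xi^{q-1})$ is the direct image of a product of nef divisor classes on a fibre product of copies of $\PP W$ over $Y$. So it is zero by \eqref{mass}. Hence $\nu\,\bc(E)=\pi_\ast(\bc(\pi^\ast E)\cdot\xi^{q-1})=0$.
\end{proof}

Proposition \ref{properties} and Example \ref{abelian} now give the following two consequences.

\begin{corol}
The Chern numbers of an H-nflat Higgs bundle of rank $r$ on $X$ are at most $(2r^4)^n\vol(\Omega_X)$ in absolute value. They all vanish unless $X$ is of general type and $\Omega_X$ is big.
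\end{corol}

\begin{corol}\label{range}
Let $\fE$ be H-nflat. All Chern monomials of $E$ of degree $k$ vanish if $K_X$ is pseudo-effective and $k>\kappa_\sigma(K_X)$, or if $X$ is a subvariety of codimension less than $k$ in an abelian variety.
\end{corol}

In degree two we can combine Theorem \ref{main} with Simpson's theorem. This yields the vanishing of all Chern classes, together with a characterization of H-nflat Higgs bundles by filtrations, as sought in \cite{BG07}.

\begin{thm}\label{flat}
Assume that one of the following conditions holds.
\begin{itemize}
\item[(a)] $\sigma_2(X)=0$; for instance, the restriction of $\Omega_X$ to a general complete intersection surface, as in Proposition \ref{properties}(ii), is not big.
\item[(b)] The cycles of codimension two on $X$ are all numerically proportional (e.g., $X$ is a surface, or a threefold of Picard number one), and either $\Omega_X$ is not big or $X$ is not of general type.
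\item[(c)] $K_X$ is pseudo-effective and $\kappa_\sigma(K_X)\le1$.
\item[(d)] $X$ is a complete intersection in an abelian variety of $c$ numerically proportional ample divisors, with $1\le c<n$.
\end{itemize}
Then $X$ is a Higgs variety, and for a Higgs bundle $\fE$ on $X$ the following are equivalent:
\begin{enumerate}
\item $\fE$ is H-nflat;
\item $\fE$ is an iterated extension of stable Higgs bundles with vanishing Chern classes;
\item $\fE$ is curve semistable and $c_1(E)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\fE$ be H-nflat. We first show that $c_2(E)\cdot H^{n-2}=0$. In cases (a) and (c) we have $\sigma_2(X)=0$ by Proposition \ref{properties}, and Theorem \ref{main} applies.

In case (b), $\sigma_n(X)=0$ by Proposition \ref{properties}(iv). Let $j\ge0$ be the least integer such that $\sigma_{j+2}(X)=0$. Then $\sigma_j(X)\cdot H^{n-j}>0$. This is clear for $j=0$, and follows from minimality for $j\ge2$. For $j=1$ it follows from $c_1(Q)^2\cdot\mu^\ast H^{n-2}>0$ and the Hodge index theorem. Writing $c_2(E)\equiv aH^2$, we see from \eqref{ineq} that $a=0$.

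In case (d), let $H_0$ be the restriction to $X$ of one of the divisors. By Example \ref{abelian}, $\sigma_{c+1}(X)=0$ and $\sigma_{c-1}(X)$ is a positive multiple of $H_0^{c-1}$. So \eqref{ineq}, with $j=c-1\le n-2$, gives $c_2(E)\cdot H_0^{n-2}=0$. Then $c_2(E)=0$ by Lemma \ref{basic} and Theorem \ref{simpson}.

Now (i) implies (ii), and (ii) implies (iii), by Lemma \ref{basic}(ii) and Theorem \ref{simpson}, while (iii) implies (i) by Lemma \ref{basic}(i). Finally, tensor products of semistable Higgs bundles on a curve are semistable \cite[Cor.~3.8]{S92}. So if $\fE$ is curve semistable, $\End\fE$ satisfies (iii), and $\Delta(E)=0$.
\end{proof}

\section{Numerically flat Higgs bundles and products of curves}

In this section we show that the classes $\sigma_k(X)$ do occur as characteristic classes of H-nflat Higgs bundles. As in the spectral construction \cite{BNR89}, the bundles are direct images of line bundles under finite covers.

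Fix an elliptic curve $(D,o)$ and a line bundle $M$ of degree $d\ge3$ on it. A general pencil in $|M|$ defines a morphism $g\colon D\to\PP^1$ with $g^\ast\cO(1)=M$, each fibre of which has at least $d-1$ points. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. The bundle $A=g_\ast M=g_\ast\cO_D\otimes\cO(1)$ has rank $d$ and, by Riemann--Roch, degree $0$.

Let $u_1,\dots,u_m\colon C\to\PP^1$ be morphisms of degrees $e_i>0$ from a curve, and assume that each $u_i$ has $d$ distinct lifts $p_{i,1},\dots,p_{i,d}\colon C\to D$. Write $[d]=\{1,\dots,d\}$. For $a\in[d]^m$, evaluation along $(p_{1,a_1},\dots,p_{m,a_m})$ maps $B=\bigotimes_iu_i^\ast A$ to $\Lambda=\bigotimes_iu_i^\ast\cO(1)$. For $J\subset[d]^m$ let $B_J$ be the image of $B\to\Lambda^{\oplus J}$, a bundle of rank $|J|$. A \emph{line in direction $i$} is a subset of $[d]^m$ obtained by fixing all coordinates but the $i$-th. We set
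$$b_i(J)=\sum_\ell\min\bigl(|\ell\cap J|,\,|\ell\setminus J|\bigr),$$
where $\ell$ runs over the lines in direction $i$.

\begin{lemma}\label{margin}
One has $\deg B_J\ge\frac12e_ib_i(J)$ for every $i$.
\end{lemma}
\begin{proof}
Let first $m=1$, and drop the index $i$. The morphism $u$ factors through the Galois closure of $g$, and images commute with flat pullback, so we may assume that $C$ is the Galois closure. At any point of $C$ at most two of the lifts coincide. Where two do, the subsheaf $u^\ast g_\ast\cO_D\subset\cO_C^{\oplus d}$ is defined by the equality of the two corresponding values at that point; elsewhere the inclusion is an equality. By symmetry, the number $h$ of points at which two given lifts coincide is the same for all pairs. Thus $\deg B_J=e|J|-h\binom{|J|}2$. Since $\deg B=0$ we have $h=2e/(d-1)$, and
$$\deg B_J=e\,\frac{|J|(d-|J|)}{d-1}\ge\frac e2\min(|J|,d-|J|).$$

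For $m>1$ we use induction. We may take $i=1$, and write $B=u_1^\ast A\otimes B'$. Enumerate the elements $y_1,y_2,\dots$ of $[d]^{m-1}$ so that the cardinalities $j_t$ of the sets $J_t=\{a\in[d]:(a,y_t)\in J\}$ do not increase, and set $j_t=0$ for $t>d^{m-1}$. Put $B'_t=B'_{\{y_1,\dots,y_t\}}$, and let $L_t$ be the line bundle $\ker(B'_t\to B'_{t-1})$. Let $J^t=J\cap([d]\times\{y_1,\dots,y_t\})$. The kernel of the surjection $B_{J^t}\to B_{J^{t-1}}$ has rank $j_t$. It contains the image of $u_1^\ast A\otimes L_t$, which is $(u_1^\ast A)_{J_t}\otimes L_t$ and has the same rank. Summing by parts,
$$\deg B_J\ge\sum_t\deg(u_1^\ast A)_{J_t}+\sum_t(j_t-j_{t+1})\deg B'_t .$$
The first sum is at least $\frac12e_1b_1(J)$, and the second is nonnegative by induction.
\end{proof}

\begin{thm}\label{products}
Let $X=C_1\times\dots\times C_n$, where the $C_i$ are any curves of genus at least two. For every $d\ge2n(n-1)$ there is a curve semistable, H-nflat Higgs bundle $\fE$ of rank $d^n$ on $X$ such that
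$$\ch_k(E)=(1-k)\,d^{\,n-k}\,\sigma_k(X)\qquad\text{for }0\le k\le n.$$
In particular $\ch_k(E)\neq0$ for $2\le k\le n$.
\end{thm}

\begin{proof}
\emph{Step 1: the bundle.} Let $z_i\colon D^n\to D$ be the projections, and consider the line bundles
$$\cP=\bigotimes_{i<j}\Bigl((z_i-z_j)^\ast\cO(o)\otimes z_i^\ast\cO(-o)\otimes z_j^\ast\cO(-o)\Bigr),\qquad\cL=\cP\otimes\bigotimes_iz_i^\ast M .$$
Let $\psi=g\times\dots\times g\colon D^n\to(\PP^1)^n$. Base point free canonical pencils give morphisms $\kappa_i\colon C_i\to\PP^1$ with $\kappa_i^\ast\cO(1)=K_{C_i}$. Let $\kappa\colon X\to(\PP^1)^n$ be their product, and set $E=\kappa^\ast\psi_\ast\cL$.

Denote by $h_i$ the hyperplane classes of $(\PP^1)^n$, and let $\delta=c_1(\cP)$. The Todd class of $(\PP^1)^n$ is $\exp(\sum h_i)$, so Grothendieck--Riemann--Roch gives $\ch(\psi_\ast\cL)=\psi_\ast\exp(\delta)$. The Hermitian matrix of $\delta$, relative to the product principal polarization, has entries $0$ on the diagonal and $-1$ elsewhere. The integral of $\delta^k/k!$ over a coordinate subvariety $D^k$ is a principal minor of order $k$ of this matrix, that is, $1-k$. Hence
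$$\ch_k(\psi_\ast\cL)=(1-k)\,d^{\,n-k}\sum_{i_1<\dots<i_k}h_{i_1}\cdots h_{i_k}.$$
The bundle $\Omega_X=\bigoplus_i\kappa^\ast\cO(h_i)$ is nef and $h_i^2=0$, so the last sum pulls back to $\sigma_k(X)$. This proves the formula for $\ch_k(E)$.

\smallskip
\emph{Step 2: the Higgs field.} Choose $w\in H^0(D,M)$ outside the pencil. It does not descend to a section of $\cO_{\PP^1}(1)$. As the monodromy is doubly transitive, $w$ therefore takes $d$ distinct values on a general fibre of $g$. Multiplication by the sections $z_i^\ast w$ induces commuting morphisms $w_i\colon E\to E\otimes\kappa^\ast\cO(h_i)\subset E\otimes\Omega_X$.

On the normalization $\Sigma_i$ of $C_i\times_{\PP^1}D$, the section $w$ becomes a section of the pullback of $K_{C_i}$, and so defines a holomorphic $1$-form $\alpha_i$. The periods of $\alpha_1,\dots,\alpha_n$ generate a countable subfield $\mathbb K\subset\C$. We choose $t_1,\dots,t_n\in\C$ linearly independent over $\mathbb K$, and set $\phi=\sum t_iw_i$. By Lemma \ref{basic} it remains to show that $\fE=(E,\phi)$ is curve semistable.

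\smallskip
\emph{Step 3: the Higgs quotients on a curve.} Let $f=(f_1,\dots,f_n)\colon C\to X$ be nonconstant. After renumbering, $f_i$ is nonconstant exactly for $i\le m$. It suffices to prove semistability on a finite cover of $C$, so we may assume that $u_i=\kappa_i\circ f_i$ has $d$ distinct lifts $p_{i,a}$ for each $i\le m$.

The bundle $f^\ast E$ is the direct image of the pullback of $\cL$ to $\Gamma\times T$, where $\Gamma=C\times_{(\PP^1)^m}D^m$ and $T$ is a finite subscheme of $D^{n-m}$. A composition series of $\cO_T$ filters $f^\ast\fE$ by Higgs subbundles. Each successive quotient $V$ is the direct image of $\cL$ from $\Gamma\times\{z\}$ for a point $z\in T$. We show that $V$ is semistable of degree zero.

The scheme $\Gamma$ is flat over $C$ and generically reduced, so it is the reduced union of $d^m$ sections, indexed by $a\in[d]^m$. At the generic point of $C$ the Higgs field of $V$ is diagonal, with eigenvalues $\sum_{i\le m}t_i\alpha_{i,a_i}$. Here $\alpha_{i,a}\in H^0(C,K_C)$ is the pullback of $\alpha_i$ by the morphism $C\to\Sigma_i$ determined by $(f_i,p_{i,a})$. These eigenvalues are distinct. Indeed, suppose that $\sum t_i(\alpha_{i,a_i}-\alpha_{i,a'_i})=0$. By the choice of the $t_i$, each form $\alpha_{i,a_i}-\alpha_{i,a'_i}$ has zero periods, and so vanishes. As $df_i\ne0$ and $w$ separates the points of a general fibre, we get $a_i=a'_i$.

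Consequently the locally free Higgs quotients of $V$ are the bundles $V_J$, $J\subset[d]^m$, where $V_J$ is the direct image of $\cL$ from the reduced union of the sections indexed by $J$. Without the factor $\cP$ this direct image would be $B_J$. The degree is a positive semidefinite quadratic form on the group of morphisms $C\to D$, vanishing on the constants. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle p,p\rangle=\deg p$. Riemann--Roch on the union of the sections gives
\begin{equation}\label{degree}
\deg V_J=\deg B_J-2\sum_{i<j\le m}\ \sum_{a\in J}\langle p_{i,a_i},p_{j,a_j}\rangle .
\end{equation}

\smallskip
\emph{Step 4: the degree estimate.} We have $\deg p_{i,a}=e_i/d$, so $|\langle p_{i,a_i},p_{j,a_j}\rangle|\le\sqrt{e_ie_j}/d$. The fibres of $g$ are linearly equivalent, so $\sum_ap_{i,a}$ is constant. Hence the sum of $\langle p_{i,a_i},p_{j,a_j}\rangle$ over a line $\ell$ in direction $i$ or $j$ is zero, and the sums over $\ell\cap J$ and $\ell\setminus J$ are opposite. With $\beta=\max_ie_ib_i(J)$ we obtain
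$$\Bigl|\sum_{a\in J}\langle p_{i,a_i},p_{j,a_j}\rangle\Bigr|\le\frac{\sqrt{e_ie_j}}d\,\min\bigl(b_i(J),b_j(J)\bigr)\le\frac\beta d .$$
For $J=[d]^m$ we have $\beta=0$, so $\deg V=\deg B=0$. For arbitrary $J$, Lemma \ref{margin} and \eqref{degree} give
$$\deg V_J\ge\Bigl(\frac12-\frac{n(n-1)}d\Bigr)\beta\ge0.\qedhere$$
\end{proof}

\begin{example}
A product of $k\ge2$ curves of genus two has $\kappa_\sigma(K_X)=k$, and has codimension $k$ in the product of the Jacobians. So neither range in Corollary \ref{range} can be enlarged. The product of two such curves with an elliptic curve is not a Higgs variety, although its cotangent bundle is not big. So the condition on cycles in Theorem \ref{flat}(b) cannot be dropped.
\end{example}

We finish with a class of surfaces for which the criterion $\sigma_2(X)=0$ is exact. Let a finite group $G$ act faithfully on two curves $C_1,C_2$, of arbitrary genera $g_1,g_2$, and diagonally on their product. A smooth surface birational to $(C_1\times C_2)/G$ will be called a \emph{product-quotient surface}. For $p\in C_i$ let $G_p$ be the stabilizer of $p$, which is cyclic. Let $G'_p\subset G_p$ be the subgroup generated by the stabilizers of the points of $C_1\times C_2$ lying over $p$. We set
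$$\tau_i=2g_i-2-\sum_{p\in C_i}\bigl(|G'_p|-1\bigr).$$

\begin{thm}\label{iso}
For a product-quotient surface $X$ the following conditions are equivalent.
\begin{enumerate}
\item $X$ is not a Higgs variety.
\item There is an H-nflat Higgs bundle on $X$ with $c_2\ne0$.
\item $\sigma_2(X)\ne0$.
\item $\tau_1>0$ and $\tau_2>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Passing to $\End\fE$ shows that (i) implies (ii), and (ii) implies (iii) by Theorem \ref{main}.

(iii) implies (iv): by Proposition \ref{properties}, $Q$ has rank two and $c_1(Q)^2>0$. Blowing up $G$-orbits repeatedly, we obtain from $C_1\times C_2$ a surface $Z$ with a $G$-invariant morphism to $X'$. Let $\pi_i\colon Z\to C_i$ be the projections, and $V\subset\Omega_Z$ the pullback of $Q$. The stabilizer of any point of $Z$ acts trivially on the fibre of $V$ at that point.

Away from the exceptional curves, $\Omega_Z=\pi_1^\ast K_{C_1}\oplus\pi_2^\ast K_{C_2}$. After blowing up further orbits, the image of $V$ under the $i$-th projection is a line bundle $M_i=\pi_i^\ast K_{C_i}(-R_i)$, where the nonexceptional curves have nonnegative coefficients in $R_i$. Since $M_i$ is a quotient of $V$, it is nef, so $R_i$ has nonpositive degree on every component of every fibre of $\pi_i$. A general fibre misses the exceptional curves, and therefore $R_i$ is supported in fibres. Then $R_i$ has degree zero on each fibre, hence on each of its components. By Zariski's lemma $R_i=\pi_i^\ast(\sum n_p\,p)$ with $n_p\in\Q$. Each fibre has a nonexceptional component of multiplicity one, so the $n_p$ are nonnegative integers.

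Let $\gamma\in G$ fix a point of $C_1\times C_2$ over $p\in C_i$. Every automorphism of $\PP^1$ has a fixed point, so $\gamma$ also fixes a point of $Z$ over $p$. It acts trivially on the fibre of $M_i$ there. That fibre is generated by $x^{n_p}dx$, where $x$ is a local coordinate at $p$. It follows that $|G'_p|$ divides $n_p+1$, so $M_i$ is the pullback of a line bundle on $C_i$ of degree $\tau_i'$, with $0\le\tau'_i\le\tau_i$. Finally, $V\to M_1\oplus M_2$ is injective, whence
$$0<c_1(V)^2\le\bigl(c_1(M_1)+c_1(M_2)\bigr)^2=2\tau'_1\tau'_2 .$$

(iv) implies (i): give the curve $B_i=C_i/G$ the orbifold structure with multiplicity $m_p=[G_p:G'_p]$ at the image of $p$. By the Hurwitz formula its orbifold canonical degree is $\tau_i/|G|>0$. A cocompact Fuchsian group has a torsion-free normal subgroup of finite index \cite{Fo52}. So there is a Galois cover $B'_i\to B_i$ with ramification indices exactly $m_p$, and $B'_i$ has genus at least two.

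Let $X_0=(C_1\times C_2)/G$, and let $x$ be a local coordinate at $p$ which linearizes the action of $G_p$. The coordinate $x^{|G_p|}$ of $B_i$ has the $m_p$-th root $x^{|G'_p|}$. This root is invariant under the stabilizer of every point over $p$, so it is locally a holomorphic function on $X_0$. Hence the normalization of $X_0\times_{B_1\times B_2}(B'_1\times B'_2)$ is \'etale over $X_0$. By the birational invariance of the fundamental group of smooth surfaces, a component of it yields a finite \'etale cover $\epsilon\colon\tilde X\to X$ with a dominant rational map to $B'_1\times B'_2$. This map is a morphism, as its target contains no rational curves.

Pulling back the Higgs bundle of Theorem \ref{products} we get a curve semistable Higgs bundle $\fF$ on $\tilde X$ with $c_1=0$ and $c_2>0$. Since $\epsilon$ is \'etale, $\epsilon_\ast\fF$ is a Higgs bundle with $c_1=0$ and $c_2>0$. Its pullback to a curve becomes, on a finite cover, a direct sum of pullbacks of $\fF$, which are semistable of degree zero. So $\epsilon_\ast\fF$ is curve semistable with nonzero discriminant.
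\end{proof}

\begin{example}
Let $G$ have order two. Let it act on a curve $C_1$ of genus $2$ by the hyperelliptic involution, and on a curve $C_2$ of genus $12$ with exactly two fixed points. The quotient of $C_1\times C_2$ has $12$ nodes. Its minimal resolution $X$ is a minimal surface of general type with $c_1^2=44$ and $c_2=40$. As $c_1^2>c_2$, the bundle $\Omega_X$ is big \cite{Bo77}. However $\tau_1=-4$, so $\sigma_2(X)=0$, and all H-nflat Higgs bundles on $X$ have vanishing Chern classes. Thus bigness of the cotangent bundle is necessary for the conjecture to fail on a surface, but it is not sufficient.
\end{example}

\end{document}
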